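\documentclass{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}
\title{Short Proofs of the Capacity-Distortion Bounds for Bistatic Integrated Sensing and Communications over Relay Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A memoryless relay channel is studied in which the destination has to recover a message and estimate a sequence of state parameters. Liu, Li, Ong, and Yener bounded its capacity-distortion function from above and below, and determined its minimum distortion. Simpler proofs of these results are given. The upper bound is read off from one entropy identity, without the Csisz\'ar sum identity or a data processing lemma for estimation. The lower bound is obtained from a union bound that factors over the transmission blocks, without rate splitting, backward decoding, a termination block, or Fourier--Motzkin elimination. The cardinality bound that accompanied the original upper bound is shown by an example to be false, and a valid one is proved.
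\end{abstract}

\section{Introduction}
In integrated sensing and communications (ISAC), one signal both carries data and probes the environment~\cite{survey}. The tension between the two tasks is measured by the capacity-distortion function $C(D)$, the largest rate compatible with estimation distortion $D$.

For monostatic point-to-point channels, where the transmitter estimates the state from its echoes, $C(D)$ was found in~\cite{kobayashi,ahmadipour}. In bistatic systems the estimate is formed at another node. Zhang \textit{et al.}~\cite{zhang} treated estimation at the communication receiver, and Salimi \textit{et al.}~\cite{salimi} treated a two-hop line. Versions with state information at the encoder were studied by Choudhuri \textit{et al.}~\cite{choudhuri} and by Bross and Lapidoth~\cite{bross}.

Liu, Li, Ong, and Yener~\cite{source} considered the general relay channel. Their main results are an upper and a lower bound on $C(D)$, which together determine the minimum distortion. Their converse follows~\cite{choudhuri} in combining the Csisz\'ar sum identity with a data processing lemma for estimation. Their code refines those of Cover and El~Gamal~\cite{cover} and Chong \textit{et al.}~\cite{chong}. It splits each message in two, appends a termination block with its own codebook, and decodes backwards. The analysis states seven rate inequalities and reduces them by Fourier--Motzkin elimination.

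The ideas closest to our code come from noisy network coding, where Lim \textit{et al.}~\cite{nnc} repeat one long message in all blocks and decode the blocks together. That method was applied to a state-dependent relay channel in~\cite{lisimeone}, and was combined with decode-forward through message splitting in~\cite{ramalingam,zhong}. Lee and Chung~\cite{leechung} combined it with partial decode-forward while keeping a single message. They use joint covering at the source, initialization blocks, a general network coding theorem, and Fourier--Motzkin elimination. Cooperation through a random bin index appears in Kolte \textit{et al.}~\cite{kolte}. These works concern message transmission only, whereas sensing also needs the relay's descriptions to be recovered.

\subsection{Contributions}
We give complete proofs of Theorems~1--3 of~\cite{source}.
\begin{itemize}
\item For the upper bound, we place every destination output but the current one in the auxiliary variable, as in the Wyner--Ziv converse~\cite{wz}. The distortion constraint is then automatic. Two applications of the chain rule evaluate $H(Y^n|W)$ exactly, which gives both constraints that go beyond the cutset bound.
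\item For the lower bound, we repeat the message as in~\cite{nnc} and let the relay decode an independent random label of it in each block. The union bound is then a power of a sum of three terms, and their exponents are the three rate constraints. The same count, applied to the true message, gives the sensing constraint. Only textbook facts about typical sequences are used.
\item The claim $|\mathcal T|\le|\mathcal X||\mathcal X_1|+1$ in~\cite[Theorem~1]{source} is false in general. We give a counterexample and prove $|\mathcal T|\le|\mathcal Y_1|+1$ instead. The three theorems are otherwise unchanged.
\end{itemize}

\subsection{Organization and Notation}
Section~\ref{sec:model} fixes the model, Section~\ref{sec:bounds} states the bounds, Section~\ref{sec:min} deduces the minimum distortion, and Section~\ref{sec:conc} concludes. The bounds are proved in the appendices.

\emph{Notation}: Alphabets are finite and logarithms are binary. We write $[1:L]=\{1,\dots,L\}$, $Y^i=(Y_1,\dots,Y_i)$ and $Y_{i+1}^n=(Y_{i+1},\dots,Y_n)$ for the destination's outputs, and $Y_1^i=(Y_{1,1},\dots,Y_{1,i})$ for the relay's. Boldface letters are sequences of length $n$. A sequence is \emph{$\epsilon$-typical} for a pmf $P$ if the frequency of each letter $z$ is within $\epsilon P(z)$ of $P(z)$.

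\section{System Model}\label{sec:model}
At time $i$ the source sends $X_i$ and the relay sends $X_{1,i}$. Given these inputs, and independently of the message and the past, the tuple $(S_i,S_{d,i},Y_i,Y_{1,i})$ is drawn from $P_{SS_d}P_{YY_1|XX_1S}$. Here $S_i$ is the channel state and $S_{d,i}$ is the parameter to be sensed. The destination observes $Y_i$ and the relay observes $Y_{1,i}$. Estimates are scored by a function $d:\mathcal S_d\times\hat{\mathcal S}_d\to[0,d_{\max}]$.

\begin{definition}
In a code of length $n$ and rate $R$, the message $W$ is uniform on $\lceil2^{nR}\rceil$ values, $X^n$ is a function of $W$, and $X_{1,i}$ is a function of $Y_1^{i-1}$. The estimates $\hat W$ and $\hat S_d^n$ are functions of $Y^n$.
\end{definition}

\begin{definition}
The pair $(R,D)$ is achievable if some sequence of rate-$R$ codes has $\Pr(\hat W\ne W)\to0$ and
\[
\limsup_{n\to\infty}\frac1n\sum_{i=1}^n\mathbb E[d(S_{d,i},\hat S_{d,i})]\le D.
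\]
The least $D$ occurring in an achievable pair is $D_{\min}$. For $D\ge D_{\min}$, $C(D)$ is the supremum of the rates $R$ for which $(R,D)$ is achievable.
\end{definition}

For an auxiliary random variable $T$, put
\begin{equation}\label{eq:Delta}
\Delta(T)=\min_g\mathbb E[d(S_d,g(X,X_1,Y,T))].
\end{equation}
The minimum is attained by the Bayes estimator, which is the one used in~\cite{source}.

\section{Upper and Lower Bounds on $C(D)$}\label{sec:bounds}
\subsection{Upper Bound on $C(D)$}
Let $\mathcal P_D$ be the set of pmfs
\begin{equation}\label{eq:pmfT}
P_{XX_1}P_{SS_d}P_{YY_1|XX_1S}P_{T|XX_1Y_1}
\end{equation}
for which $\Delta(T)\le D$ and
\begin{equation}\label{eq:sideT}
I(T;Y_1|XX_1Y)\le I(X_1;Y|X).
\end{equation}

\begin{theorem}\label{thm:upper}
For $D\ge D_{\min}$, the set $\mathcal P_D$ is nonempty and
\begin{align}
C(D)\le\max_{\mathcal P_D}\min\big\{&I(X;YY_1|X_1),\notag\\
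&I(XX_1;Y)-I(T;Y_1|XX_1Y)\big\}.
\end{align}
One may take $|\mathcal T|\le|\mathcal Y_1|+1$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:upper}.
\end{IEEEproof}

\begin{remark}
The proof shows that every code of length $n$ induces a pmf~\eqref{eq:pmfT} with
\begin{equation}\label{eq:identity}
\tfrac1nH(Y^n|W)=H(Y|XX_1)+I(T;Y_1|XX_1Y).
\end{equation}
Comparing the left side with $H(Y)$ gives the second rate bound, and comparing it with $H(Y|X)$ gives~\eqref{eq:sideT}. Penalty terms of a related kind occur in the strengthened cutset bound of El~Gamal \textit{et al.}~\cite{egn}.
\end{remark}

\subsection{Lower Bound on $C(D)$}
For a pmf
\begin{equation}\label{eq:pmfV}
P_UP_{A|U}P_{X|UA}P_{X_1|U}P_{SS_d}P_{YY_1|XX_1S}P_{V|UAX_1Y_1},
\end{equation}
define
\begin{align*}
\alpha&=I(A;Y_1|UX_1),&\rho&=I(V;Y_1|UAXX_1Y),\\
I_1&=I(X;VY|UAX_1),&I_2&=I(XX_1;Y|UA),\\
I_3&=I(XX_1;Y),&I_4&=I(X_1;Y|UAX).
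\end{align*}

\begin{theorem}\label{thm:lower}
If a pmf~\eqref{eq:pmfV} satisfies $\rho\le I_4$ and $\Delta(V)\le D$, then $(0,D)$ is achievable and
\begin{equation}\label{eq:Rstar}
C(D)\ge R^*\triangleq\min\{\alpha+I_1,\ \alpha+I_2-\rho,\ I_3-\rho\}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:lower}.
\end{IEEEproof}

\begin{remark}
In our code the relay carries two indices from one block to the next: a label of the message and a description of its observation. A hypothesis with a wrong message has both indices right, or only the label right, or the label wrong. These are the three terms of~\eqref{eq:Rstar}. The label has rate about $\alpha$, so the summand $\alpha$ is the cost of matching it by chance.
\end{remark}

\subsection{A Numerical Example}
The following channel shows that the cardinality bound of~\cite{source} has to be changed.

\begin{example}
Let $X$ and $X_1$ be binary and let $Y=(X,X_1)$. Let $Y_1=S=S_d$ be uniform on $32$ letters, with Hamming distortion. The source can send one bit per channel use. The relay can forward every fifth state exactly, using its next five inputs. Hence $(1,4/5)$ is achievable.

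Suppose now that $|\mathcal T|\le|\mathcal X||\mathcal X_1|+1=5$. Given $(X,X_1)$, the parameter is still uniform and an estimator in~\eqref{eq:Delta} takes at most five values. Thus $\Delta(T)\ge27/32>4/5$, and the restriction leaves $\mathcal P_{4/5}$ empty.
\end{example}

The support-lemma argument in~\cite{source} preserves the law of $(X,X_1)$. Since $T$ depends on $Y_1$, the conditional law of $Y_1$ must be preserved too. Theorem~\ref{thm:upper} implies the original claim whenever $|\mathcal Y_1|\le|\mathcal X||\mathcal X_1|$.

\section{Minimum Distortion}\label{sec:min}
When the rate is disregarded, the two bounds meet.

\begin{theorem}
$D_{\min}$ is the minimum of $\Delta(T)$ over the pmfs~\eqref{eq:pmfT} that satisfy~\eqref{eq:sideT}.
\end{theorem}
\begin{IEEEproof}
Appendix~\ref{app:upper} shows that $\mathcal P_D$ is nonempty whenever some $(R,D)$ is achievable, and that the minimization may be confined to a compact set. Conversely, take a minimizing pmf and put $U=A=X$ and $V=T$ in~\eqref{eq:pmfV}. The condition $\rho\le I_4$ becomes~\eqref{eq:sideT}, so $(0,\Delta(T))$ is achievable by Theorem~\ref{thm:lower}.
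\end{IEEEproof}

\section{Conclusion}\label{sec:conc}
The upper bound of~\cite{source} has been reduced to an entropy identity, and the lower bound to a factorized union bound. The cardinality bound has been corrected. The bounds themselves are those of~\cite{source}, and the gap between them for general relay channels is not narrowed here.

\appendices
\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}
Fix a code of length $n$, and put $Z_i=(S_i,S_{d,i},Y_i)$ and
\[
T_i=(W,Y_1^{i-1},Y^{i-1},Y_{i+1}^n).
\]
The pmf of $(W,Y_1^n,Z^n)$ is
\[
P(w)\prod_{i=1}^nP(y_{1,i}|x_i,x_{1,i})\,P(z_i|x_i,x_{1,i},y_{1,i}),
\]
where the factors are fixed by the channel and the inputs are functions of $(w,y_1^n)$. So, given $(W,Y_1^n)$, the $Z_i$ are independent, and the law of $Z_i$ depends only on $(X_i,X_{1,i},Y_{1,i})$. In particular, $T_i-X_iX_{1,i}Y_{1,i}-Z_i$ is a Markov chain.

Let $Q$ be uniform on $[1:n]$ and independent of everything else. Put $T=(Q,T_Q)$, and let $X,X_1,S,S_d,Y,Y_1$ be the letters at time $Q$. Their pmf has the form~\eqref{eq:pmfT}, and $(X,X_1)$ is a function of $T$. Since $(T,Y)$ determines $Q$ and $Y^n$, it determines $\hat S_{d,Q}$. Hence $\Delta(T)$ is at most the distortion of the code.

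The chain rule gives
\begin{align}
H(Y^nY_1^n|W)&=\textstyle\sum_iH(Y_iY_{1,i}|X_iX_{1,i})\notag\\
&=nH(YY_1|XX_1),\label{eq:first}\\
H(Y_1^n|WY^n)&=\textstyle\sum_iH(Y_{1,i}|T_iY_i)\notag\\
&=nH(Y_1|XX_1YT).\label{eq:second}
\end{align}
Subtracting~\eqref{eq:second} from~\eqref{eq:first} proves~\eqref{eq:identity}. Because $X_i$ is a function of $W$, and $X_{1,i}$ of $Y_1^{i-1}$, we also have
\begin{gather*}
H(Y^n|W)\le nH(Y|X),\qquad H(Y^n)\le nH(Y),\\
H(Y^nY_1^n)\le nH(YY_1|X_1).
\end{gather*}
With~\eqref{eq:identity}, the first of these is~\eqref{eq:sideT}, and the second gives
\[
\tfrac1nI(W;Y^n)\le I(XX_1;Y)-I(T;Y_1|XX_1Y).
\]
With~\eqref{eq:first}, the third gives
\[
\tfrac1nI(W;Y^n)\le\tfrac1nI(W;Y^nY_1^n)\le I(X;YY_1|X_1).
\]

To bound $|\mathcal T|$ we use the support lemma~\cite[App.~C]{nit}: given $k$ continuous functions on a compact connected set of pmfs, every mixture of these pmfs can be replaced by a mixture of at most $k$ of them with the same $k$ averages. Fix $(x,x_1)$ of positive probability. Given also $T=t$, the law of $(Y_1,Y,S_d)$ is $q_t(y_1)P(y,s_d|x,x_1,y_1)$, where $q_t$ is the posterior of $Y_1$. The conditional entropy of $Y_1$ given $Y$, and the least distortion in estimating $S_d$ from $Y$, are therefore continuous functions of $q_t$. Preserving these two and $|\mathcal Y_1|-1$ coordinates of $q_t$ takes at most $|\mathcal Y_1|+1$ values of $t$. The same names can be reused for every $(x,x_1)$, since each term involving $T$ is conditioned on $(X,X_1)$.

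The pmfs now range over a fixed compact set, on which all the quantities above are continuous. For an achievable pair $(R,D)$, Fano's inequality gives $R\le\frac1nI(W;Y^n)+o(1)$. A subsequential limit of the pmfs then lies in $\mathcal P_D$ and satisfies both rate bounds.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}
Let $R=0$ or $0<R<R^*$. By a diagonal argument, it suffices to achieve $(R,D')$ for every $D'>D$.

\subsection{Preliminaries}
We may assume that \emph{either $\rho<I_4$ or $V$ is constant}. If $I_4>0$, use the usual device of erasing $V$ independently with a small probability $\eta$. This replaces $\rho$ by $(1-\eta)\rho<I_4$, and it changes $R^*$ and $\Delta(V)$ arbitrarily little. If $I_4=0$, then $\rho=0$, and
\begin{gather*}
I(V;S_d|XX_1Y)\le I(UAV;Y_1|XX_1Y)=\rho=0,\\
I_2=I(X;Y|UA)\le I(X;Y|UAX_1).
\end{gather*}
Replacing $V$ by a constant then leaves $\Delta(V)$ unchanged, by the first line, and does not decrease $R^*$, by the second.

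Put $\kappa=I(V;XY|UAX_1)$. The Markov chain $V-UAX_1Y_1-XY$ gives
\begin{equation}\label{eq:kappa}
I(V;Y_1|UAX_1)=\kappa+\rho.
\end{equation}
Fix $\delta>0$ so small that $R\le R^*-6\delta$ unless $R=0$, and $3\delta<I_4-\rho$ unless $V$ is constant. We use the following facts for finitely many pmfs, with sufficiently small $0<\epsilon'<\epsilon\le\delta$.
\begin{itemize}
\item[(F1)] Let $\mathbf k$ be arbitrary and draw $\mathbf Z$ letter by letter from a kernel $G_{Z|K}$. Then $(\mathbf k,\mathbf Z)$ is $\epsilon$-typical for $P_{KZ}$ with probability at most $2^{-n(E-\delta)}$, where $E=\mathbb E_P\log(P_{Z|K}/G_{Z|K})$ is assumed finite. Indeed, $G^n(\mathbf z|\mathbf k)\le2^{-n(E-\delta)}P^n(\mathbf z|\mathbf k)$ for each typical pair, and we sum over $\mathbf z$.
\item[(F2)] \emph{Covering}~\cite[Lemma~3.3]{nit}. Let $(\mathbf K,\mathbf Z)$ be i.i.d.\ $P_{KZ}$. Given $\mathbf K$, draw at least $2^{n(I(V;Z|K)+\delta)}$ sequences from $P_{V|K}$, independently of each other and of $\mathbf Z$. With probability tending to one, one of them is $\epsilon'$-typical with $(\mathbf K,\mathbf Z)$.
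\item[(F3)] \emph{Conditional typicality}~\cite[Sec.~2.5]{nit}. If $\mathbf k$ is $\epsilon'$-typical and $\mathbf Z$ is drawn from $P_{Z|K}$, then $(\mathbf k,\mathbf Z)$ is $\epsilon$-typical with probability tending to one, uniformly in $\mathbf k$.
\end{itemize}

\subsection{The Code and Its Analysis}
We use $B$ blocks of length $n$, where $B$ is large and fixed and $n\to\infty$. Other lengths are reached by adding fewer than $B$ idle channel uses, which changes the number of messages only by a bounded factor. The sets of messages, labels, and descriptions have sizes
\begin{gather*}
|\mathcal W|=\lceil2^{nBR}\rceil,\qquad|\mathcal J|=\lceil2^{n(\alpha-2\delta)}\rceil,\\
|\mathcal M|=\lceil2^{n(\kappa+\rho+\delta)}\rceil,
\end{gather*}
except that $|\mathcal M|=1$ if $V$ is constant. For large $n$ we have $|\mathcal M|\le2^{n(\kappa+\rho+2\delta)}$.

\subsubsection{Codebook Generation}
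Independently for each block $b$, give each message $w$ an independent uniform label $h_b(w)\in\mathcal J$. For all $w\in\mathcal W$, $j,j'\in\mathcal J$, and $m,m'\in\mathcal M$, draw
\begin{align*}
\mathbf u_b(j)&\sim P_U,&\mathbf a_b(j,j')&\sim P_{A|U},\\
\mathbf x_{1,b}(j,m)&\sim P_{X_1|U},&\mathbf x_b(w,j,j')&\sim P_{X|UA},\\
\mathbf v_b(j,m,j',m')&\sim P_{V|UAX_1}.
\end{align*}
Each codeword is drawn letter by letter, with fresh randomness, given its parent codewords with the same indices. Put $h_0\equiv1$.

\subsubsection{Encoding}
In block $b$ the source sends $\mathbf x_b(W,h_{b-1}(W),h_b(W))$. The relay holds a pair $(j,m)$, initially $(1,1)$, and sends $\mathbf x_{1,b}(j,m)$. At the end of the block it finds the first $j'$ for which
\begin{equation}\label{eq:relay}
\big(\mathbf u_b(j),\mathbf a_b(j,j'),\mathbf x_{1,b}(j,m),\mathbf y_{1,b}\big)
\end{equation}
is $\epsilon$-typical. It then finds the first $m'$ for which $\mathbf v_b(j,m,j',m')$ is $\epsilon'$-typical with~\eqref{eq:relay}. A failed search returns $1$. The relay's new pair is $(j',m')$.

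\subsubsection{Decoding and Parameter Estimation}
A \emph{path} is a tuple $(w,j_1,m_1,\dots,j_B,m_B)$, with $j_0=m_0=1$ understood. In block $b$ it selects the five codewords indexed by $w$, $(j,m)=(j_{b-1},m_{b-1})$, and $(j',m')=(j_b,m_b)$. The path is \emph{consistent} if, for every $b$, we have $h_b(w)=j_b$ and these five codewords are $\epsilon$-typical with $\mathbf y_b$.

The destination takes the first consistent path, or any path if there is none. It outputs the message of that path. It also applies the optimal $g$ of~\eqref{eq:Delta}, letter by letter, to its own observations and the selected codewords $\mathbf x,\mathbf x_1,\mathbf v$.

\subsubsection{Analysis of the Error Probability}
We analyze the system in which the relay is handed $J_b=h_b(W)$ in place of its decision $j'$. Let $M_b$ be its description index, with $J_0=M_0=1$. The \emph{true path} is $(W,J_1,M_1,\dots,J_B,M_B)$.

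The indices $W,J_{b-1},M_{b-1},J_b$ are independent of the codewords of block $b$. Hence the true $(\mathbf U,\mathbf A,\mathbf X,\mathbf X_1,\mathbf S_d,\mathbf Y,\mathbf Y_1)$ in that block is i.i.d.\ according to~\eqref{eq:pmfV}. The search for $M_b$ succeeds with probability tending to one, by~\eqref{eq:kappa} and (F2), or by the law of large numbers if $V$ is constant. Given $(\mathbf U,\mathbf A,\mathbf X_1,\mathbf Y_1)$ and the chosen $\mathbf V$, the triple $(\mathbf X,\mathbf Y,\mathbf S_d)$ is drawn letter by letter from
\[
P_{XYS_d|UAX_1Y_1}=P_{XYS_d|UAX_1Y_1V}.
\]
By (F3), with probability tending to one, all eight sequences are jointly $\epsilon$-typical in every block. In particular, the true path is consistent.

Now condition on the \emph{run}: the message, all channel variables, and all labels and codewords read by the source and the aided relay. In block $b$ these are $h_b(W)$, the true $\mathbf u,\mathbf a,\mathbf x,\mathbf x_1$, and the list $\mathbf v_b(J_{b-1},M_{b-1},J_b,\cdot)$. The parents of a read codeword are also read, and what is read next depends only on what has been revealed so far. The unread labels and codewords therefore keep their generating law, independently from block to block.

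For $j'\ne J_b$, the codeword $\mathbf a_b(J_{b-1},j')$ is unread. By (F1) it makes~\eqref{eq:relay} typical with probability at most $2^{-n(\alpha-\delta)}$. Since $|\mathcal J|-1\le2^{n(\alpha-2\delta)}$, the relay's own search returns $J_b$ in every block with probability tending to one. On that event the real and aided systems coincide.

Next fix a path with message $w$ and a block $b$, and write $(j,m)=(j_{b-1},m_{b-1})$ and $(J,M)=(J_{b-1},M_{b-1})$. The table lists four cases and, in each, some of the selected codewords that are unread.
\begin{center}
\begin{tabular}{lll}
\hline
Case&Unread&$E$\\
\hline
$w\ne W$, $j=J$, $m=M$&$\mathbf x$&$I_1$\\
$w\ne W$, $j=J$, $m\ne M$&$\mathbf x,\mathbf x_1,\mathbf v$&$I_2+\kappa$\\
$w\ne W$, $j\ne J$&all five&$I_3+\kappa$\\
$w=W$, $j=J$, $m\ne M$&$\mathbf x_1,\mathbf v$&$I_4+\kappa$\\
\hline
\end{tabular}
\end{center}
In each row, no listed codeword is a parent of an unlisted one. Conditioning also on the unlisted ones and applying (F1), we find that the typicality test of block $b$ is passed with probability at most $2^{-n(E-\delta)}$.

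To check the exponents, note that $X_1$ is independent of $(A,X)$ given $U$. The first row has $E=I(X;X_1VY|UA)=I_1$. In the other rows $\mathbf v$ contributes
\[
\mathbb E\log\frac{P_{V|UAXX_1Y}}{P_{V|UAX_1}}=\kappa.
\]
The remaining listed codewords contribute, respectively, $I(XX_1;Y|UA)=I_2$, $I(UAXX_1;Y)=I_3$, and $I(X_1;AXY|U)=I_4$.

Let $p_b(j,m)$ be the bound given by the first three rows. The labels of a wrong message are unread, so a path with $w\ne W$ is consistent with probability at most
\begin{equation}\label{eq:product}
|\mathcal J|^{-B}\prod_{b=2}^Bp_b(j_{b-1},m_{b-1}).
\end{equation}
Each index pair occurs in at most one factor, so the sum of~\eqref{eq:product} over the indices is a product. The last pair, with one factor $|\mathcal J|^{-1}$, contributes $|\mathcal M|$. Each of the other $B-1$ pairs contributes
\begin{align*}
&\frac1{|\mathcal J|}\sum_{j,m}p_b(j,m)\\
&\quad\le2^{n\delta}\bigg(\frac{2^{-nI_1}}{|\mathcal J|}+\frac{|\mathcal M|2^{-n(I_2+\kappa)}}{|\mathcal J|}+|\mathcal M|2^{-n(I_3+\kappa)}\bigg)\\
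&\quad\le3\cdot2^{-n(R^*-5\delta)}.
\end{align*}
If $R=0$, there is no wrong message. Otherwise, some path with a wrong message is consistent with probability at most
\[
2^{nBR}|\mathcal M|\big(3\cdot2^{-n(R^*-5\delta)}\big)^{B-1}\le3^B|\mathcal M|\,2^{-n(B\delta-R^*)}.
\]
This tends to zero once $B\delta>R^*+\kappa+\rho+2\delta$.

\subsubsection{Analysis of the Distortion}
A consistent path with $w=W$ has $j_b=J_b$ for all $b$. Call it \emph{bad} if $m_b\ne M_b$ for at least $\delta B$ values of $b\in[1:B-1]$. If $V$ is constant, there are no bad paths. Otherwise each such $b$ offers at most $|\mathcal M|$ choices of $m_b$ and puts block $b+1$ in the fourth row of the table. It thus contributes a factor of at most
\[
|\mathcal M|2^{-n(I_4+\kappa-\delta)}\le2^{-n(I_4-\rho-3\delta)}\le1.
\]
Summing over the set of wrong positions and over $m_B$, a bad path exists with probability at most
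\[
2^B|\mathcal M|\,2^{-n\delta B(I_4-\rho-3\delta)}.
\]
This also tends to zero when $B$ is large enough.

Thus, with probability tending to one, the chosen path has the right message and selects the true codewords in all but at most $2\delta B+1$ blocks. In each of the correct blocks, joint typicality with $\mathbf S_d$ bounds the average distortion by $(1+\epsilon)\Delta(V)$. The average over all blocks is then at most
\[
(1+\delta)\Delta(V)+(2\delta+1/B)\,d_{\max},
\]
which is below $D'$ when $\eta$ and $\delta$ are small and $B$ is large.

The event that the message is wrong or the average distortion exceeds $D'$ therefore has vanishing probability, averaged over codebooks. The same holds for some fixed sequence of codebooks. Since $d$ is bounded, that sequence achieves $(R,D')$.\hfill$\blacksquare$

\end{document}
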